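\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\breve{K}}
\newcommand{\E}{\breve{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ql}{\overline{\Q}_\ell}
\newcommand{\zl}{\overline{\Z}_\ell}
\newcommand{\dt}{\check{T}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ver}{Ver}
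\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\CS}{CS}

\title{A Short Proof of the Inertial Langlands Correspondence\\ for Character Sheaves on Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a torus over a complete discretely valued field whose residue field is algebraically closed. Deshpande and Wagh proved that the multiplicative $\ql$-local systems on the positive loop group $L^+T$ are classified by inertial Langlands parameters. We give a short proof of this theorem, starting, as they do, from Serre's theorem for $\G_m$. The topological group $\ql^\times$ is the product of a discrete torsion group and a uniquely divisible group. For the first factor the theorem follows from the right exactness of $H^1$, and for the second it follows by averaging. We also prove the uniqueness of the correspondence and its compatibility with the classical correspondence of Langlands.
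\end{abstract}

\section{Introduction}

Let $T$ be a torus over a non-Archimedean local field $K$. Langlands \cite{Lan97} extended the reciprocity isomorphism $r_K:K^\times\to W_K^{\ab}$ to an isomorphism $\phi_T$ from the group of smooth characters of $T(K)$ to the first cohomology of the Weil group $W_K$ with values in the dual torus.

Reciprocity has a geometric counterpart. Let $\K$ be a complete discretely valued field whose residue field $k$ is algebraically closed, of any characteristic, and let $I$ be its absolute Galois group. Serre \cite{Ser61} viewed the units of $\K$ as a pro-algebraic group over $k$ and identified the fundamental group of this group with $I^{\ab}$. Deshpande and Wagh \cite{DW23} extended Serre's theorem to all tori. The three theorems below are theirs, and our purpose is to prove them more simply.

For a torus $T$ over $\K$, write $\T$ for its connected N\'eron model and $L^+T$ for the perfect Greenberg realization of $\T$. Choose a finite Galois extension $\E/\K$ splitting $T$. Let $J\subseteq I$ be the absolute Galois group of $\E$, and put $\Gamma=I/J$ and $Y=X_*(T)$.

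\begin{theorem}\label{thm:main1}
There is a canonical isomorphism of profinite groups $\pi_1(L^+T)\cong (Y\otimes J^{\ab})^\Gamma$.
\end{theorem}

Fix a prime $\ell\neq\operatorname{char}k$. Put $\Lambda=\ql^\times$ and $\dt=\Hom(Y,\Lambda)$, both with the $\ell$-adic topology. Homomorphisms and cocycles are always required to be continuous. The multiplicative $\ql$-local systems, or character sheaves, on $L^+T$ form the group $\CS^+(T)=\Hom(\pi_1(L^+T),\Lambda)$, and the inertial Langlands parameters form the group $H^1(I,\dt)$. The main theorem identifies the two.

\begin{theorem}\label{thm:main2}
For every torus $T$ over $\K$ there is a canonical isomorphism of abelian groups
\[
\varphi_T:\CS^+(T)\xrightarrow{\ \cong\ }H^1(I,\dt).
\]
\end{theorem}

The precise form, which includes functoriality and uniqueness, is Theorem \ref{thm:inertial}. In view of Theorem \ref{thm:main1}, what has to be shown is that the two maps
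\begin{equation}\label{eq:two}
\Hom\big((Y\otimes J^{\ab})^\Gamma,\Lambda\big)\xleftarrow{\ \rho\ }\Hom(Y\otimes J^{\ab},\Lambda)_\Gamma=H^1(J,\dt)_\Gamma\xrightarrow{\ \cor\ }H^1(I,\dt)
\end{equation}
are bijective, where $\rho$ is restriction of characters. These maps make sense for any topological abelian group in place of $\Lambda$, and $\Lambda$ is isomorphic to $\Q/\Z\times V$ with $\Q/\Z$ discrete and $V$ uniquely divisible. For $V$, both maps are inverted by averaging over $\Gamma$. For $\Q/\Z$, the first is bijective by ordinary Pontryagin duality, and the second because $H^1(I,-)$ is right exact on discrete torsion modules.

Now let $T$ be defined over a local field $K$ with ring of integers $\Ocal$ and residue field $\F_q$. Take for $\K$ the completed maximal unramified extension of $K$, so that $W_K/I\cong\Z$ is generated by the Frobenius $\Fr$. We will see that $\varphi_T$ commutes with $\Fr$. Together with the sheaf-function correspondence it therefore gives an isomorphism
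\[
\psi_T:\Hom_{\sm}(\T(\Ocal),\Lambda)\cong\CS^+(T)^{\Fr}\xrightarrow{\ \varphi_T\ }H^1(I,\dt)^{\Fr}.
\]

\begin{theorem}\label{thm:main3}
Let $T$ be a torus over $K$, with Kottwitz homomorphism $\kappa:T(K)\to (Y_I)^{\Fr}$. The following diagram is commutative and its rows are exact:
\[
\begin{tikzcd}[column sep=1.7em]
0\arrow[r]&\Hom((Y_I)^{\Fr},\Lambda)\arrow[r,"\kappa^*"]\arrow[d,"\cong"']&\Hom_{\sm}(T(K),\Lambda)\arrow[r,"\res"]\arrow[d,"\phi_T","\cong"']&\Hom_{\sm}(\T(\Ocal),\Lambda)\arrow[r]\arrow[d,"\psi_T","\cong"']&0\\
0\arrow[r]&H^1(\Z,\dt^I)\arrow[r,"\inf"]&H^1(W_K,\dt)\arrow[r,"\res"]&H^1(I,\dt)^{\Fr}\arrow[r]&0.
\end{tikzcd}
\]
The left vertical arrow is the canonical identification \eqref{eq:left}.
\end{theorem}

\noindent\textbf{Related works.}
The maps \eqref{eq:two} are those of \cite{DW23}, and our proof of Theorem \ref{thm:main1} is essentially the one given there. The difference lies in the proof that the maps are bijective. Following the treatment of Langlands' theorem in \cite[I, \S8]{Mil06}, Deshpande and Wagh use the canonical class, the Tate--Nakayama theorem and duality for Tate cohomology, and they compare cup products with corestriction and transgression by computing with cochains. They then treat continuity by means of an $\ell$-adic Pontryagin duality for groups with Noetherian $\ell$-primary part. None of these steps is needed here. Fu \cite[\S3]{Fu25}, on the way to a categorical correspondence, proves a homological form of the isomorphism, again through the canonical class and Tate--Nakayama. In positive residue characteristic, related dualities with torsion coefficients are due to B\'egueri \cite{Beg80} and Suzuki \cite[\S8]{Suz20}.

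Our only arithmetic input for \eqref{eq:two} is that $I$ has cohomological dimension at most one. This comes from the vanishing of Brauer groups, on which Serre's theory already rests. The fact that corestriction identifies top-degree cohomology with coinvariants, for discrete torsion modules, is well known and goes back to Tate (see \cite[Prop.~3.3.11]{NSW08}); we include the few lines which prove it. Our contribution is the observation that, once $\Lambda$ is split, this fact and averaging give the full $\ell$-adic theorem, including the local systems of infinite monodromy.

The characterization of such a correspondence by its values on induced tori is taken from Yu \cite{Yu09}. For $\G_m$, the right square of Theorem \ref{thm:main3} is classical, and like \cite{DW23} we derive it from Dwork's theorem. For earlier treatments of the left square see \cite[Prop.~4.5.2]{Kal12} and \cite{Mis12}. No result of \cite{DW23} is assumed below.

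\medskip
In \S\ref{sec:prel} we state the standard results that we use. The three theorems are proved in order in \S\ref{sec:proofs}. The material of \S\ref{sec:finite} is needed only for Theorem \ref{thm:main3}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations and conventions}\label{sec:notation}

All extensions of $\K$ lie in a fixed separable closure. For a finite extension $F/\K$ we write $I_F$ for its absolute Galois group, $\Ocal_F$ for its ring of integers and $R_F=\Res_{F/\K}\G_m$ for the induced torus. We put $X=X^*(T)$, so that $\dt=X\otimes\Lambda$. Each $\lambda\in X^{I_F}$ is the pull-back of the tautological character $\epsilon$ of $R_F$ under a unique morphism $T\to R_F$, which we also call $\lambda$. Superscripts denote invariants and subscripts denote coinvariants. Groups act diagonally on tensor products. Coefficient groups, groups of characters and cohomology groups are written additively, except in Lemma \ref{lem:split}.

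By a theorem of Lang \cite[II, \S\S3.1--3.3]{Ser02}, each $I_F$ has cohomological dimension at most one. In particular,
\begin{equation}\label{eq:cd}
H^2(I_F,M)=0\quad\text{for every discrete torsion $I_F$-module $M$.}
\end{equation}

Let $H$ be an open subgroup of finite index in a topological group $G$, and let $M$ be a topological $G$-module. We use the following rules for $H^1$.
\begin{itemize}
\item[(C1)] Corestriction is transitive, natural in $M$ and compatible with conjugation, and $\cor_H^G\circ\res_H=[G:H]$. If $H$ is normal, then $\cor_H^G(gc)=\cor_H^G(c)$ for $g\in G$.
\item[(C2)] (Double coset formula.) If $H$ is normal and $H'$ is a closed normal subgroup of $G$, then
\[
\res_{H'}\cor_H^G(c)=\sum_{g\in G/H'H}g\cdot\cor_{H\cap H'}^{H'}\res_{H\cap H'}(c).
\]
\item[(C3)] (Shapiro's lemma.) If $M=\bigoplus_{g\in G/H}gM_0$ as a topological group, for an $H$-submodule $M_0$, then the composite $H^1(H,M_0)\to H^1(H,M)\xrightarrow{\cor}H^1(G,M)$ is bijective. Its inverse is restriction to $H$ followed by projection to $M_0$.
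\end{itemize}
For abstract groups see \cite[III, \S\S6, 9]{Bro82}. The continuous case follows, because continuous $H^1$ is a subgroup of abstract $H^1$ and all these operations preserve the continuity of cocycles.

\subsection{Commutative pro-algebraic groups}\label{sec:proalg}

We work in Serre's abelian category of commutative perfect pro-algebraic groups over $k$ \cite{Ser60}. Exactness in this category can be tested on $k$-points. The functor $\pi_1$ is additive, takes values in profinite abelian groups and vanishes on profinite groups. A short exact sequence $0\to G'\to G\to G''\to0$ gives a natural exact sequence \cite[\S\S5, 10]{Ser60}
\begin{equation}\label{eq:les}
0\to\pi_1(G')\to\pi_1(G)\to\pi_1(G'')\xrightarrow{\ \partial\ }\pi_0(G')\to\pi_0(G).
\end{equation}
For connected $G$, monodromy identifies the group $\CS(G)$ of multiplicative local systems with $\Hom(\pi_1(G),\Lambda)$ (cf.~\cite{Kam09}). As in \cite{DW23}, we do not distinguish between the two.

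\subsection{N\'eron models and the Kottwitz homomorphism}\label{sec:neron}

For the following facts see \cite[\S11.1 and App.~B]{KP23} and \cite[\S7]{Kot97}. The group $L^+T$ is connected and functorial in $T$, and $L^+T(k)=\T(\Ocal_{\K})\subseteq T(\K)$. The group $L^+R_F$ is the pro-algebraic unit group $U_F$, with $U_F(k)=\Ocal_F^\times$. Thus each $\lambda\in X^{I_F}$ induces a map
\[
\lambda_*:\pi_1(L^+T)\to\pi_1(U_F).
\]

Let $v$ be the normalized valuation of $\E$. The norm $N:T(\E)=Y\otimes\E^\times\to T(\K)$ is surjective, and the Kottwitz homomorphism $\kappa$ sends $Nz$ to the class of $(1\otimes v)(z)$ in $Y_I$. It is independent of $\E$ and natural in $T$, and it fits into an exact sequence
\begin{equation}\label{eq:kott}
0\to\T(\Ocal_{\K})\to T(\K)\xrightarrow{\ \kappa\ }Y_I\to0.
\end{equation}

\subsection{Serre's local class field theory}\label{sec:serre}

Let $F/\K$ be finite, and let $L/F$ be a finite abelian extension with group $\Delta$ and uniformizer $\varpi$. There is an exact sequence
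\begin{equation}\label{eq:serre}
0\to\Delta\xrightarrow{\ s\mapsto s(\varpi)/\varpi\ }(U_L)_\Delta\xrightarrow{\ N\ }U_F\to0.
\end{equation}
Serre's theorem \cite[\S\S2, 4]{Ser61}, reviewed in \cite[\S2]{SY12}, says that the boundary maps of these sequences define an isomorphism $\theta_F:\pi_1(U_F)\to I_F^{\ab}$. It has two further properties.
\begin{itemize}
\item[(S1)] For $L/F$ finite Galois, the map $\pi_1(U_F)\to\pi_1(U_L)$ induced by inclusion corresponds to the transfer $\Ver:I_F^{\ab}\to I_L^{\ab}$ \cite[\S2.4, Prop.~7]{Ser61}. Recall that $\beta\circ\Ver=\cor_{I_L}^{I_F}(\beta)$ for $\beta\in\Hom(I_L,\Lambda)$.
\item[(S2)] For $w\in I$ we have $\theta_{wF}(wx)=w\theta_F(x)w^{-1}$. Indeed, $w$ carries the sequence \eqref{eq:serre} for $L/F$ to the one for $wL/wF$.
\end{itemize}

\subsection{Local fields with finite residue field}\label{sec:finite}

Let $K$ be as in Theorem \ref{thm:main3}, with residue characteristic $p$. We take $\Fr$ to be the arithmetic Frobenius, and we normalize $r_K$ so that uniformizers map to lifts of $\Fr$. Property (S2) also holds for $w\in W_K$, with the same proof: in Teichm\"uller coordinates $w$ acts by an integral power of $a\mapsto a^q$, so it still defines isomorphisms $U_F\to U_{wF}$ of perfect groups over $k$.

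Let $G$ be a connected commutative pro-algebraic group defined over $\F_q$. By Lang's theorem, which passes to inverse limits because the fibres at each finite level are finite, the sequence
\begin{equation}\label{eq:lang}
0\to G(\F_{q^n})\to G\xrightarrow{\ 1-\Fr^n\ }G\to0
\end{equation}
is exact. By \eqref{eq:les}, its boundary map $\partial_n$ identifies $G(\F_{q^n})$ with $\pi_1(G)/(1-\Fr^n)\pi_1(G)$. Hence $\chi\mapsto\chi\circ\partial_1$ is an isomorphism $\Hom(G(\F_q),\Lambda)\to\CS(G)^{\Fr}$. This is the sheaf-function correspondence, normalized as in \cite{DW23}. The identity on the middle term maps the sequence \eqref{eq:lang} for $1$ to that for $n$, and so
\begin{equation}\label{eq:norm}
\partial_n\circ(1+\Fr+\dots+\Fr^{n-1})=\partial_1 .
\end{equation}

We use two classical theorems.
\begin{itemize}
\item[(D)] (Dwork; \cite[XIII, \S5, Cor.~to Thm.~2]{Ser79}.) Let $L/K$ be a finite totally ramified abelian extension with uniformizer $\varpi$, and let $s\in\gal(L/K)$. If a unit $y$ of $\breve L=L\K$ satisfies $y/\Fr(y)=s(\varpi)/\varpi$, then its norm $Ny$ to $\K$ lies in $\Ocal^\times$, and $r_K(Ny)|_L=s$.
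\item[(L)] (Langlands; \cite{Lan97}, \cite[Thm.~7.5]{Yu09}.) The isomorphisms $\phi_T:\Hom_{\sm}(T(K),\Lambda)\to H^1(W_K,\dt)$ are natural in $T$. For $T=\Res_{E/K}\G_m$ with $E/K$ finite separable, $\phi_T(\chi)$ corresponds to $\chi\circ r_E^{-1}$ under Shapiro's lemma.
\end{itemize}
The choice between the $\ell$-adic and the discrete topology on $\Lambda$ does not matter in (L). Indeed, if $\chi$ is an $\ell$-adic character of a pro-$p$ group, then for $x$ near $1$ we have $p^j\log\chi(x)\to0$ as $j\to\infty$, which forces $\chi(x)=1$. The groups $T(K)$, $\T(\Ocal)$ and $W_E^{\ab}$ have open pro-$p$ subgroups. So their characters are smooth and, taking $E$ to split $T$, cocycles $W_K\to\dt$ are locally constant.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main1}}

We prove the theorem in the following form.

\begin{theorem}\label{thm:pi1}
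There is a unique isomorphism $\theta_T:\pi_1(L^+T)\to(Y\otimes J^{\ab})^\Gamma$ such that
\begin{equation}\label{eq:theta}
(\lambda\otimes1)\circ\theta_T=\theta_{\E}\circ\lambda_*\qquad\text{for all }\lambda\in X.
\end{equation}
It is natural in $T$, and enlarging $\E$ replaces it by $(1\otimes\Ver)\circ\theta_T$. For $T=R_F$ with $F\subseteq\E$, we have $(\epsilon\otimes1)\circ\theta_T=\Ver\circ\,\theta_F$.
\end{theorem}

\begin{proof}
The embedding $T\to\Res_{\E/\K}T_{\E}$ induces a morphism $L^+T\to Y\otimes U_{\E}$. On $k$-points it is the inclusion of $\T(\Ocal_{\K})$ in $(Y\otimes\Ocal_{\E}^\times)^\Gamma$. The latter group is the kernel of $1\otimes v$ on $T(\K)$, where $1\otimes v$ equals $\kappa$ followed by the norm $Y_\Gamma\to Y$. This norm has finite kernel, so by \eqref{eq:kott} the group $L^+T$ has finite index in $(Y\otimes U_{\E})^\Gamma$.

The functor $\pi_1$ is additive and left exact, so it commutes with $Y\otimes-$ and with $\Gamma$-invariants. It also kills finite groups. Using (S2), we obtain
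\[
\pi_1(L^+T)=\pi_1\big((Y\otimes U_{\E})^\Gamma\big)=\big(Y\otimes\pi_1(U_{\E})\big)^\Gamma\xrightarrow[\cong]{\ 1\otimes\theta_{\E}\ }(Y\otimes J^{\ab})^\Gamma .
\]
This map satisfies \eqref{eq:theta}, which determines it. The remaining assertions follow from \eqref{eq:theta} and (S1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

For a finite extension $F/\K$, an element $\lambda\in X^{I_F}$ and a character $\alpha\in\Hom(I_F,\Lambda)$, put
\[
[\lambda,\alpha]_F=\alpha\circ\theta_F\circ\lambda_*\in\CS^+(T).
\]
This is the pull-back along $\lambda$ of the character sheaf on $U_F$ that Serre's theorem attaches to $\alpha$. The same data define a class $\lambda\otimes\alpha\in H^1(I_F,\dt)$.

\begin{theorem}\label{thm:inertial}
For each torus $T$ over $\K$ there is a unique isomorphism $\varphi_T:\CS^+(T)\to H^1(I,\dt)$ such that
\begin{equation}\label{eq:formula}
\varphi_T\big([\lambda,\alpha]_F\big)=\cor_{I_F}^{I}(\lambda\otimes\alpha)\qquad\text{for all }F,\lambda,\alpha.
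\end{equation}
It is natural in $T$, and for every $R_F$ it is the isomorphism given by $\theta_F$ and Shapiro's lemma. It is the only natural transformation with the latter property, even if this is required only for Galois extensions $F/\K$.
\end{theorem}

The theorem rests on the following statement about profinite groups.

\begin{proposition}\label{prop:key}
Let $I$ be any profinite group of cohomological dimension at most one, $J$ an open normal subgroup, and $Y$ a lattice with an action of $\Gamma=I/J$. Put $A=Y\otimes J^{\ab}$ and $M=\Hom(Y,\Lambda)$. Then both maps
\[
\Hom(A^\Gamma,\Lambda)\xleftarrow{\ \rho\ }\Hom(A,\Lambda)_\Gamma=H^1(J,M)_\Gamma\xrightarrow{\ \cor\ }H^1(I,M)
\]
are bijective.
\end{proposition}

We first split the coefficients.

\begin{lemma}\label{lem:split}
As a topological group, $\Lambda=\mu\times V$, where $\mu\cong\Q/\Z$ is discrete and $x\mapsto x^m$ is a topological automorphism of $V$ for every $m\geq1$.
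\end{lemma}

\begin{proof}
Let $\mu$ be the group of roots of unity. The logarithm identifies the open subgroup $B=1+\ell^2\zl$ with the topological group $\ell^2\zl$. Hence $\mu\cap B=1$, so $\mu$ is discrete and embeds in the discrete group $\Lambda/B$. Being divisible, it is a direct summand of $\Lambda/B$. This gives a continuous retraction $\Lambda\to\mu$ whose kernel $V$ contains $B$, and $\Lambda=\mu\times V$. The group $V\cong\Lambda/\mu$ is uniquely divisible. Its $m$-th power map is therefore a continuous bijection, and this map is open because it is open on $B$.
\end{proof}

The splitting is not canonical, but it serves only to check that canonical maps are bijective.

\begin{proof}[Proof of Proposition \ref{prop:key}]
The groups and maps in the statement are additive functors of the topological abelian group $\Lambda$. By Lemma \ref{lem:split} we may replace $\Lambda$ by $V$ and by $\mu$ in turn.

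\smallskip\noindent\textbf{Step 1: Coefficients in $V$.}
Multiplication by $m=|\Gamma|$ is bijective on all three groups. Composition with the norm $A\to A^\Gamma$ gives a map in the direction opposite to $\rho$, and restriction to $J$ gives a map in the direction opposite to $\cor$. In each case one composite is $m$, and the other is $\sum_{\gamma\in\Gamma}\gamma$, which is again $m$ on coinvariants. (For $\cor$ these are (C1) and (C2).) So $\rho$ and $\cor$ are bijective.

\smallskip\noindent\textbf{Step 2: Coefficients in $\mu$.}
The Pontryagin dual of the exact sequence of profinite groups
\[
0\to A^\Gamma\to A\xrightarrow{\ (\gamma-1)_\gamma\ }\bigoplus_{\gamma\in\Gamma}A
\]
is exact, which says that $\rho$ is bijective. Next, $M$ is now a discrete torsion module, and we have an exact sequence of such $I$-modules
\begin{equation}\label{eq:pres}
\bigoplus_{\gamma\in\Gamma}\Z[\Gamma]\otimes M\xrightarrow{\ (d_\gamma)_\gamma\ }\Z[\Gamma]\otimes M\to M\to0,
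\end{equation}
where $d_\gamma(a\otimes x)=a(\gamma-1)\otimes x$ and the second map is the augmentation. Since $H^2(I,-)$ vanishes on discrete torsion modules, \eqref{eq:pres} stays exact after applying $H^1(I,-)$.

By (C3), the map $\Sh(c)=\cor(1\otimes c)$ is an isomorphism $H^1(J,M)\to H^1(I,\Z[\Gamma]\otimes M)$. The augmentation sends $\Sh(c)$ to $\cor(c)$. As $\gamma\otimes c=\gamma\cdot(1\otimes\gamma^{-1}c)$, rule (C1) shows that $d_\gamma$ sends $\Sh(c)$ to $\Sh(\gamma^{-1}c-c)$. The resulting exact sequence is thus
\[
\bigoplus_{\gamma\in\Gamma}H^1(J,M)\xrightarrow{\ (\gamma^{-1}-1)_\gamma\ }H^1(J,M)\xrightarrow{\ \cor\ }H^1(I,M)\to0,
\]
which says that $\cor$ is bijective on coinvariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inertial}]
Identify $\CS^+(T)$ with $\Hom((Y\otimes J^{\ab})^\Gamma,\Lambda)$ by Theorem \ref{thm:pi1}. By \eqref{eq:cd} and Proposition \ref{prop:key}, the map $\varphi_T=\cor\circ\,\rho^{-1}$ is an isomorphism. It remains to verify its properties.

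For $\lambda\in X$ and $\beta\in\Hom(J,\Lambda)$, equation \eqref{eq:theta} gives $\rho(\lambda\otimes\beta)=[\lambda,\beta]_{\E}$. So these elements generate $\CS^+(T)$, and \eqref{eq:formula} holds for $F=\E$. Now let $F\subseteq\E$, $\lambda\in X^{I_F}$ and $\alpha\in\Hom(I_F,\Lambda)$. Proposition \ref{prop:key}, applied to $I_F$ and the lattice $\Z$, lets us write $\alpha=\cor_J^{I_F}(\beta)$. By (S1) and (C1),
\[
[\lambda,\alpha]_F=[\lambda,\beta]_{\E}\qquad\text{and}\qquad\cor_{I_F}^I(\lambda\otimes\alpha)=\cor_J^I(\lambda\otimes\beta).
\]
Thus \eqref{eq:formula} holds for all $F\subseteq\E$. In particular, the isomorphism built from a larger splitting field agrees with $\varphi_T$ on the generators $[\lambda,\beta]_{\E}$. Hence $\varphi_T$ is independent of $\E$, satisfies \eqref{eq:formula} for every $F$, and is determined by that formula.

A morphism $f:T'\to T$ sends $[\lambda,\alpha]_F$ to $[\lambda\circ f,\alpha]_F$ and $\lambda\otimes\alpha$ to $(\lambda\circ f)\otimes\alpha$. This proves naturality. For $T=R_F$ and $\lambda=\epsilon$, formula \eqref{eq:formula} reads $\varphi_T(\alpha\circ\theta_F)=\cor(\epsilon\otimes\alpha)$, which is the Shapiro isomorphism (C3). Finally, each generator $[\lambda,\beta]_{\E}$ is pulled back from $R_{\E}$, so a natural transformation is determined by its values on the tori $R_{\E}$.
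\end{proof}

\subsection{Proof of Theorem \ref{thm:main3}}

Let $T$ be a torus over $K$, split by a finite Galois extension $E/K$ of residue degree $n$. We take $\E=E\K$, so that $J=I\cap W_E$. The Frobenius acts on $\CS^+(T)$ by $\Fr\cdot\xi=\xi\circ\Fr^{-1}$. If $w\in W_K$ lifts $\Fr$, then $(w\lambda)\circ\Fr=w\circ\lambda$ as maps $L^+T\to U_{\E}$. So (S2) gives $\Fr\cdot[\lambda,\beta]_{\E}=[w\lambda,w\beta]_{\E}$, and \eqref{eq:formula} shows that $\varphi_T$ commutes with $\Fr$. Hence
\[
\psi_T(\chi)=\varphi_T(\chi\circ\partial_1)
\]
defines an isomorphism onto $H^1(I,\dt)^{\Fr}$, as claimed in the introduction.

We begin the comparison with the multiplicative group. Write $\partial_K:\pi_1(U_{\K})\to\Ocal^\times$ for the map $\partial_1$ of the group $U_{\K}$.

\begin{lemma}\label{lem:gm}
For $x\in\pi_1(U_{\K})$, the image of $\theta_{\K}(x)$ in $W_K^{\ab}$ is $r_K(\partial_Kx)$.
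\end{lemma}

\begin{proof}
Both elements act trivially on unramified extensions. It therefore suffices to compare them on each finite totally ramified abelian extension $L/K$. Let $\Delta$ be its group and $\varpi\in L$ a uniformizer, and put $s=\theta_{\K}(x)|_L$.

In the sequence \eqref{eq:serre} for $\breve L/\K$, the Frobenius fixes the kernel $\Delta$. So on $(U_{\breve L})_\Delta$ we have $1-\Fr=h\circ N$ for a morphism $h:U_{\K}\to(U_{\breve L})_\Delta$. Since $N$ is surjective, also $N\circ h=1-\Fr$. Thus $h$ maps the Lang sequence of $U_{\K}$ to \eqref{eq:serre} and induces the identity on the last terms. Comparing boundary maps, we find that $h(\partial_Kx)$ is the class of $s(\varpi)/\varpi$.

Choose a unit $y$ of $\breve L$ with $Ny=\partial_Kx$. Then $y/\Fr(y)\equiv s(\varpi)/\varpi$ modulo the subgroup generated by the elements $\sigma(z)/z$, with $\sigma\in\Delta$ and $z$ a unit. This subgroup is killed by $N$, and $1-\Fr$ maps it onto itself by Lang's theorem. We may therefore adjust $y$ so that the congruence is an equality. Now (D) gives $r_K(\partial_Kx)|_L=s$.
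\end{proof}

\begin{proposition}\label{prop:right}
For every smooth character $\xi$ of $T(K)$ we have $\res_I\phi_T(\xi)=\psi_T(\xi|_{\T(\Ocal)})$.
\end{proposition}

\begin{proof}
Since $\Lambda$ is divisible, $\xi$ extends to a smooth character of $T(E)=Y\otimes E^\times$. By additivity we may assume that $\xi=\chi\circ\lambda$, with $\lambda\in X$ and $\chi$ a smooth character of $E^\times$. Put $\alpha=\chi\circ r_E^{-1}$ and $\beta=\alpha|_J$. Applying (L) to $\lambda:T\to\Res_{E/K}\G_m$ and using (C3), we get $\phi_T(\xi)=\cor_{W_E}^{W_K}(\lambda\otimes\alpha)$. By (C2) and \eqref{eq:formula},
\[
\res_I\phi_T(\xi)=\sum_{j\in\Z/n}\Fr^j\cdot\cor_J^I(\lambda\otimes\beta)=\varphi_T\Big(\sum_{j\in\Z/n}\Fr^j\cdot[\lambda,\beta]_{\E}\Big).
\]
The morphism $\lambda:L^+T\to U_{\E}$ is defined over $\F_{q^n}$. So Lemma \ref{lem:gm} for the field $E$ gives
\[
[\lambda,\beta]_{\E}=\chi\circ\partial_E\circ\lambda_*=\chi\circ\lambda\circ\partial_n .
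\]
By \eqref{eq:norm}, the sum of its $n$ Frobenius translates is $\chi\circ\lambda\circ\partial_1=\xi\circ\partial_1$.
\end{proof}

\subsubsection{Compatibility with the Kottwitz homomorphism}

Taking Frobenius invariants in \eqref{eq:kott} and using Lang's theorem, we obtain the exact sequence
\begin{equation}\label{eq:kottK}
0\to\T(\Ocal)\to T(K)\xrightarrow{\ \kappa\ }(Y_I)^{\Fr}\to0.
\end{equation}
For $t\in\dt^I=\Hom(Y_I,\Lambda)$, let $c_t$ be the cocycle of $W_K/I=\Z$ with $c_t(\Fr)=t$. As $\Lambda$ is divisible, we have canonical identifications
\begin{equation}\label{eq:left}
\Hom((Y_I)^{\Fr},\Lambda)=(\dt^I)_{\Fr}=H^1(\Z,\dt^I),
\end{equation}
under which the restriction of $t$ to $(Y_I)^{\Fr}$ corresponds to the class of $c_t$.

\begin{proposition}\label{prop:left}
For every $t\in\dt^I$ we have $\phi_T(t\circ\kappa)=\inf(c_t)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:right}, the character $\phi_T^{-1}(\inf c_t)$ is trivial on $\T(\Ocal)$. So $\phi_T^{-1}(\inf c_t)-t\circ\kappa$ factors through a character $\delta_T(t,-)$ of $(Y_I)^{\Fr}$, and we must show that $\delta_T=0$. For a morphism $f:T_1\to T_2$, the naturality of $\phi$ and $\kappa$ gives
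\begin{equation}\label{eq:nat}
\delta_{T_2}(t,f(a))=\delta_{T_1}(t\circ f,a).
\end{equation}

\smallskip\noindent\textbf{Step 1: The torus $R=\Res_{E/K}\G_m$.}
Put $\widetilde\Gamma=\gal(E/K)$. Then $X_*(R)=\Z[\widetilde\Gamma]e$, where $e$ is the basis vector dual to the tautological character. Over $\K$, the torus $R$ is a product of $n$ copies of $R_{\E}$, and on each copy $\kappa$ is the valuation. So a uniformizer $\varpi\in E^\times=R(K)$ has $\kappa(\varpi)=\sum_{j\in\Z/n}\Fr^je$, and this element generates $(X_*(R)_I)^{\Fr}$. Since $r_E(\varpi)$ lies over $\Fr^n$, (L) and (C3) give
\[
\phi_R^{-1}(\inf c_t)(\varpi)=c_t(\Fr^n)(e)=\sum_{j=0}^{n-1}t(\Fr^{-j}e)=t(\kappa(\varpi)).
\]
Hence $\delta$ vanishes for $R$, and by \eqref{eq:nat} for every power of $R$.

\smallskip\noindent\textbf{Step 2: The general case.}
Let $C=\widetilde\Gamma/\Gamma$, the cyclic group of order $n$ generated by $\Fr$. Define tori and morphisms $T\xrightarrow{i}T'\xleftarrow{f}T''$ by the maps of cocharacter lattices
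\[
Y\xrightarrow{\ i\ }\Z[C]\otimes Y\xleftarrow{\ f\ }\Z[\widetilde\Gamma]\otimes Y,
\]
where $i(y)=\sum_{c\in C}c\otimes y$ and $f$ is the projection. The last lattice is free over $\Z[\widetilde\Gamma]$, so $T''$ is a power of $R$.

Let $t\in\dt^I$ and $a\in(Y_I)^{\Fr}$. Taking the coefficient of $1\in C$ is an $I$-equivariant retraction of $i$, so $t=t'\circ i$ for some $I$-invariant $t'$. Lift $a$ to $y\in Y$ and put $a''=\sum_{c\in C}c\cdot(1\otimes y)\in X_*(T'')_I$. This element is fixed by $\Fr$, and $f(a'')=i(a)$. By \eqref{eq:nat} and Step 1,
\[
\delta_T(t,a)=\delta_{T'}(t',i(a))=\delta_{T''}(t'\circ f,a'')=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
The two squares commute by Propositions \ref{prop:right} and \ref{prop:left}. The top row is the smooth dual of \eqref{eq:kottK}. It is exact because $\T(\Ocal)$ is open in $T(K)$ and $\Lambda$ is divisible. The three vertical arrows are isomorphisms, so the bottom row is exact as well.
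\end{proof}

\end{document}
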